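\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Lh}{\widehat L}
\newcommand{\Rh}{\widehat R}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textit{#1}\ }

\title{The Asymptotic Runtime of the GSEMO on LeadingOnesTrailingZeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The GSEMO searches for a Pareto front by mutating a random member of an archive of undominated solutions. On the classical benchmark LeadingOnesTrailingZeros, an $O(n^3)$ runtime bound has been known since 2003, and a lower bound of the same order was obtained only recently. We determine the runtime to first order. With the standard mutation rate $1/n$, it is $(1/4+o(1))n^3$, both in expectation and in probability. With rate $c/n$, the leading constant is $((c-1)e^c+1)/(4c^3)$, which is minimized at $c\approx1.361$. We also determine when each point of the front is found and how many evaluations are needed to find any fixed fraction of it. The archive contains only $O(n^{4/5})$ suboptimal solutions, but these solutions set the pace at which the front is discovered. The proof rests on the fact that an offspring which gains in one objective and loses in the other is usually dominated. Such offspring are too scarce to speed up or slow down a typical line of descent, and the discovery times therefore follow an explicit deterministic profile.
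\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

The LeadingOnes problem asks for a bit string of length $n$ with the longest possible prefix of ones. The $(1+1)$ evolutionary algorithm stores one string, flips each bit independently with probability $c/n$, and keeps the result unless it is worse. Its expected runtime is asymptotic to $(e^c-1)n^2/(2c^2)$~\cite{Lad05,BDN10}. A formula of this precision can be used to compare mutation rates, all of which give the same order of growth.

With two objectives, one stored string no longer suffices. The benchmark LeadingOnesTrailingZeros (LOTZ) asks for a long prefix of ones and a long suffix of zeros~\cite{LTZ04}. Its Pareto front is attained by the $n+1$ strings $1^i0^{n-i}$. The \emph{global simple evolutionary multiobjective optimizer} (GSEMO) of Giel~\cite{Gie03} keeps one string for each undominated objective value seen so far. In each iteration it mutates a uniformly chosen member of this population. Its runtime is the number of iterations needed to find the whole front.

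The population size is the main obstacle to analyzing this runtime. One mutation can lengthen the prefix and shorten the suffix, so the population may grow long before it contains an optimal string. Every extra member uses evaluations, but also offers another route to the front. Giel's upper bound $O(n^3)$ was matched for the standard mutation rate only after more than twenty years~\cite{LB26}. These bounds leave the leading constant undetermined. We find it by following the population throughout the run.

\subsection{Main results}

Fix $c>0$, and let $T$ be the runtime with mutation rate $c/n$. We prove that
\[
\E[T]\sim\frac{(c-1)e^c+1}{4c^3}\,n^3
\]
and that $T/\E[T]\to1$ in probability (Theorem~\ref{thm:runtime}). In particular, $\E[T]\sim n^3/4$ for $c=1$. The best constant is about $0.2388$, attained at $c\approx1.361$ (Corollary~\ref{cor:rate}). We use the form of the GSEMO in which an offspring replaces a member with the same objective value, as in~\cite{DKO25}.

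\paragraph{The population below the front.}
With overwhelming probability, the population contains $O(n^{4/5})$ strings that are not Pareto optimal (Theorem~\ref{thm:population}). They consume a vanishing fraction of the evaluations.

\paragraph{Discovery of the front.}
The front is discovered from its middle outward. We determine the discovery time of every point to first order (Theorem~\ref{thm:discovery}). For $c=1$, finding a fixed fraction $z$ of the front takes
\[
\bigl((z-1)e^z+1+o(1)\bigr)\frac{n^3}{4}
\]
iterations. This is faster than spreading along the front by single-bit flips. An interval of $k$ front points, with both ends still open, gains a point in that way after about $ekn/2$ iterations, which would suggest a total of $en^3/4$. The few suboptimal members save a factor $e$ because they arrive at the front ahead of the growing interval.

\subsection{Proof overview}

We use continuous time, with each member producing offspring at rate $n$. The progress of a member then does not depend on the population size. Suppose that it has $xn$ leading ones and $yn$ trailing zeros. Under mutations that damage neither objective, both counts grow at speed $2ce^{-c(x+y)}$. A line of descent can instead give up its trailing zeros repeatedly, and its prefix then grows at the larger speed $2ce^{-cx}$. This suggests reaching $(x,y)$ by traveling first along an axis and then parallel to the diagonal. In units of $n$, the travel time is
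\begin{equation}\label{eq:W}
W(x,y)=\frac{e^{c(x+y)}+e^{c|x-y|}-2}{4c^2}.
\end{equation}
We show that no line is faster to first order, and that the population attains this time on the front.

Both directions use the same counting estimate. Consider an offspring that gains leading ones while its number of trailing zeros falls to $j$. It is dominated unless its parent nearly has the longest prefix among the members with at least $j$ trailing zeros. Few parents have this property for any given $j$. Hence few such offspring are accepted in any short range of values.

For the lower bound on discovery times, we divide a line into short periods. In each period it either has few changes of this kind or suffers a large loss in one objective. In the first case $nW$ increases at rate at most $1+o(1)$, and in the second case it decreases.

For the upper bound, we first show that the longest prefix grows as it does under the $(1+1)$ algorithm. We then follow its owner toward the front, switching to the dominating member whenever the current one is removed. The counting estimate and the population bound show that these switches cost little time. Integrating the population size converts discovery times into evaluations.

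\subsection{Related work}

Laumanns, Thiele, and Zitzler~\cite{LTZ04} prove a $\Theta(n^3)$ runtime on LOTZ for the SEMO, which flips exactly one bit. Its population has a single member until the front is reached. Giel~\cite{Gie03} proves the $O(n^3)$ bound for the GSEMO. Doerr, Kodric, and Voigt~\cite{DKV13} obtain the lower bound $\Omega(n^2/p)$ for mutation rates $p<n^{-7/4}$.

The closest work is the preprint~\cite{LB26}. It proves an $\Omega(n^3)$ lower bound for rate $1/n$, with failure probability $e^{-\Omega(n)}$, by showing that a constant fraction of the front is covered well before either extreme point is found. It uses an auxiliary process in which an offspring competes only with its parent. Our free process in Section~\ref{sec:lines} is a comparison of the same kind. We sharpen both the lower and the upper bound to an asymptotic equality, although we do not obtain an exponentially small failure probability.

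Doerr, Krejca, and Opris~\cite{DKO25} prove tight orders for the GSEMO on other benchmarks. They add idle iterations to separate individual progress from population size, and our continuous clock serves the same purpose. Doerr and Zheng~\cite{DZ21} find a leading constant for the GSEMO on OneJumpZeroJump, where the wait for two rare mutations dominates the runtime. The uniform distribution of the bits following the first zero is a classical tool for LeadingOnes~\cite{DJW02,BDN10}. It needs a separate justification here, because the second objective also inspects those bits.

\paragraph{Organization.}
Section~\ref{sec:model} defines the process and states the basic mutation estimates. Section~\ref{sec:population} bounds the population below the front. Section~\ref{sec:discovery} determines the discovery times, and Section~\ref{sec:runtime} derives the runtime. Section~\ref{sec:discussion} lists remaining questions, and the appendix proves the mutation estimates.

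\section{Model and Lines of Descent}\label{sec:model}

\subsection{Model}

For $x\in\{0,1\}^n$, let $L(x)$ and $R(x)$ be the numbers of leading ones and trailing zeros, and put $f=(L,R)$. A string $y$ \emph{weakly dominates} $x$ if $f(y)\ge f(x)$ in both coordinates. It \emph{strictly dominates} $x$ if also $f(y)\ne f(x)$. We have $L+R\le n$, and strings attaining equality are \emph{on the front}.

Fix $c>0$ and put $p=c/n$. The population $P$ starts with one uniformly random string. In each iteration, a uniformly chosen member produces an offspring by flipping the positions in a \emph{mask}, which contains each position independently with probability $p$. If a member strictly dominates the offspring, it is rejected. Otherwise it is added, and all members that it weakly dominates are removed. Members therefore have distinct values of $L$, and $|P|\le n+1$.

Let $T(z)$ be the number of iterations until $P$ contains at least $z(n+1)$ strings on the front. The runtime is $T=T(1)$.

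\begin{theorem}\label{thm:runtime}
For fixed $c>0$ and $z\in(0,1]$,
\[
\frac{T(z)}{n^3}\longrightarrow\frac{(cz-1)e^{cz}+1}{4c^3}
\]
in probability and in $L^1$.
\end{theorem}

From now on, each member produces offspring at the times of a Poisson process of rate $n$. The resulting sequence of iterations has the same law as above. Write $P_t$ for the population at time $t$, and $S_i$ for the time at which $1^i0^{n-i}$ enters it. Define
\[
v(x)=2ce^{-c(L(x)+R(x))/n},\qquad
\theta(z)=\frac{e^c+e^{cz}-2}{4c^2},\qquad
H=\lceil(\theta(1)+1)n\rceil .
\]

\paragraph{Additional notation.}
Implicit constants may depend on $c$, and $n$ is sufficiently large. Put $\ell=\lceil(\log n)^2\rceil$. An event holds \emph{with overwhelming probability} if it fails with probability $n^{-\omega(1)}$. Unless stated otherwise, our estimates concern times in $[0,H]$.

\subsection{Particles and Lines}\label{sec:lines}

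The leading ones and trailing zeros of a string are its \emph{protected} positions. Its first zero and last one are its \emph{boundary} positions. A position $q$ is \emph{free} if $L+1<q<n-R$.

A mutation is a \emph{move} if it flips no protected position. Its offspring weakly dominates the parent and always replaces it. A mutation is a \emph{left trade} if it increases $L$ and decreases $R$, and it \emph{lands at} the new value of $R$. Right trades are defined symmetrically. Any other offspring is strictly dominated by its parent. An objective can increase only if a boundary position is flipped, and such masks arrive at rate at most $2c$.

A one-bit trade from one string on the front to a neighboring one is a \emph{step}. All other trades are \emph{proper}. A proper left trade landing at $j$ flips the two distinct positions $L+1$ and $n-j$. Thus, for each parent and each $j$,
\begin{equation}\label{eq:landing}
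\text{proper left trades landing at $j$ occur at rate at most }np^2=c^2/n .
\end{equation}

We regard each member as a \emph{particle} that keeps its identity under moves. An accepted trade creates a new particle. A trade that reproduces a string already present on the front leaves $P$ unchanged, and we count it as rejected.

In the \emph{free process}, every particle has its own Poisson process of masks and performs moves forever, and every trade creates a particle. The GSEMO is obtained from this branching process by rejecting and removing particles. A particle is \emph{real} if it belongs to $P_t$ at some time. With overwhelming probability, the GSEMO produces $O(n^3)$ offspring by time $H$, and none of their masks has more than $\ell$ positions. In particular, an estimate that holds with overwhelming probability, uniformly over the starting string of a particle, holds for all real particles at once.

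A \emph{line} $(x_t)$ starts with the initial particle and follows a member of the population. At each accepted trade of that member, it either stays or passes to the child. Set $x_t=x_0$ for $t<0$, and write
\[
\Lh(t)=\max_{t-1\le u\le t}L(x_u),\qquad
\Rh(t)=\max_{t-1\le u\le t}R(x_u).
\]
These maxima account for the possibility that the loss in a trade is undone immediately afterward.

We generate each mutation by selecting each position with probability $2p$ and \emph{refreshing} it with a new uniform bit. This gives the required distribution of masks.

\subsection{Basic Estimates}

The following lemmas are proved in Appendix~\ref{app:mutation}. Throughout the paper, statements about $L$ and $R$ also hold with their roles exchanged.

\begin{lemma}\label{lem:gains}
With overwhelming probability, for every $\tau\in\{1,n^{-1/100},n^{-1/4}\}$, every line, and all $0\le t\le s\le t+1$,
\[
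L(x_s)\le\sup_{t-\tau\le u<t}L(x_u)+O(\ell^2/\tau).
\]
The same bound holds for any offspring of $x_{s-}$ produced at time $s$, even if it is rejected.
\end{lemma}

Iterating the bound with $\tau=1$ gives
\begin{equation}\label{eq:growth}
\Lh(s)\le\Lh(t)+O\bigl(\ell^2(s-t+1)\bigr),\qquad s\ge t.
\end{equation}
Call a proper trade \emph{quick} if, within time $n^{-1/4}$, the child draws a mask containing one of its boundary positions. Suppose that a line passes at time $u$ through a proper left trade that lands at $j$ and is not quick. Then $f$ is constant on the line for time $n^{-1/4}$. Lemma~\ref{lem:gains} with $\tau=n^{-1/4}$, followed by \eqref{eq:growth}, gives
\begin{equation}\label{eq:slow}
R(x_s)\le j+O\bigl(\ell^2(n^{1/4}+s-u)\bigr),\qquad s\ge u.
\end{equation}

\begin{lemma}\label{lem:particle}
Let $X_s$ be the string of a particle of the free process at age $s\le H$. With overwhelming probability, uniformly over $X_0$, the following hold.
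\begin{enumerate}
\item[(a)] For every position $q$, every interval of length $\ell$ contains a mutation that refreshes only $q$.
\item[(b)] If $\ell\le s\le t$ and the particle is off the front before age $t$, then
\[
L(X_t)-L(X_s)=\int_s^t v(X_u)\,du+O\bigl(\ell\sqrt{t-s+1}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:pair}
Let $D=\lceil n^{1/5}\rceil$. Start two independent particles from strings $x,x'$ with $\|f(x)-f(x')\|_1\le D$. With probability at least a constant $c_0>0$, one of the following occurs:
\begin{enumerate}
\item[(a)] one particle increases $L+R$ by more than $D$ by time $\ell$;
\item[(b)] one particle is on the front at time $2D^2$;
\item[(c)] one particle weakly dominates the other at time $\ell+D^2$.
\end{enumerate}
\end{lemma}

Finally, let $E_i^+$ be the time from $S_i$ until $1^i0^{n-i}$ first draws the mask $\{i+1\}$. Define $E_i^-$ using the mask $\{i\}$. By the strong Markov property, these are independent exponential variables of rate $np(1-p)^{n-1}$, which tends to $\lambda=ce^{-c}$. We have $S_{i\pm1}\le S_i+E_i^\pm$. Chernoff bounds show that, with overwhelming probability, every sum of $k$ consecutive variables with the same sign satisfies
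\begin{equation}\label{eq:steps}
\frac{k}{2\lambda}-O(\ell)\le\sum E_i^\pm\le\frac{2k}{\lambda}+O(\ell).
\end{equation}

\section{The Population Below the Front}\label{sec:population}

Each member may produce trades at a constant rate. We first show that few of them are accepted. We then compare this supply of new particles with the rate at which nearby particles eliminate each other.

\subsection{Accepted Trades}

\begin{lemma}\label{lem:trades}
With overwhelming probability, for every time interval with integer endpoints and length $h$, and every integer interval $J\subseteq\{0,\ldots,n\}$, the number of accepted proper trades in that time interval that are quick or land in $J$ is
\[
O\Bigl(\ell+n^{1/50}h\bigl(|J|/n+n^{-1/4}\bigr)\Bigr).
\]
In particular, the total number of accepted proper trades in the interval is $O(n^{1/50}h)$.
\end{lemma}

\begin{proof}
Put $\tau=n^{-1/100}$. Let $\Delta=\Theta(\ell^2/\tau)$ bound the additive term in Lemma~\ref{lem:gains}. Call a member \emph{young} if it is off the front and its age is less than $\tau$. Call $x\in P$ \emph{exposed at $j$} if
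\[
R(x)>j\quad\text{and}\quad L(x)\ge\max\{L(y):y\in P,\ R(y)\ge j\}-\Delta .
\]
Members have distinct values of $L$, so at most $\Delta+1$ are exposed at $j$. We use the symmetric definition for right trades.

\proofstep{Possible parents.}
Suppose that a proper left trade of $x$ lands at $j$ and is accepted. The child is not strictly dominated, so its value of $L$ is at least the displayed maximum. If $x$ is not young, this value is at most $L(x)+\Delta$. Off the front, this follows from Lemma~\ref{lem:gains}, since $f$ is nondecreasing along a particle. On the front, it follows from the bound $\ell$ on mask sizes. Hence $x$ is young or exposed at $j$.

\proofstep{Young members.}
Call a proper trade exposed if its parent is exposed at its landing value. By \eqref{eq:landing}, exposed trades occur at total rate $O(\Delta)$. With overwhelming probability there are $O(\Delta)$ of them in every unit of time.

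Define the cluster of a particle in the free process to contain that particle and, recursively, every child born while its parent in the cluster has age less than $\tau$. Its size is dominated by that of a branching process with $\operatorname{Poisson}(2c\tau)$ offspring. With overwhelming probability, every real particle has a cluster of size at most $\ell$.

Steps create only particles on the front. Tracing parents backward therefore places each young member in the cluster of the initial particle or of the child of an exposed trade. The root of this cluster was born at most $(\ell+1)\tau\le1$ time units earlier. There are consequently $O(\ell\Delta)$ young members at all times.

\proofstep{Counting.}
With overwhelming probability, at all times and for every $j$, at most $n^{1/50}$ members are young or exposed at $j$. Stop the process if this bound fails. Until then, \eqref{eq:landing} bounds the rate of proper trades from these parents into $J$ by $O(n^{1/50}|J|/n)$. A Poisson tail bound proves the assertion about $J$, and also the bound on the total.

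List the accepted proper trades of the time interval in order. Each child receives a new independent process of masks. Hence the indicators that these trades are quick are dominated by independent Bernoulli variables of mean $2cn^{-1/4}$. A binomial tail bound completes the estimate, and a union bound covers all intervals.
\end{proof}

\subsection{Population Size}

\begin{theorem}\label{thm:population}
Let $N_t$ be the number of members of $P_t$ that are off the front. With overwhelming probability, $N_t=O(n^{4/5})$ for all $t\le H$.
\end{theorem}

\begin{proof}
Take $D$ from Lemma~\ref{lem:pair} and divide time into periods of length $2D^2$. By Lemma~\ref{lem:trades}, at most $O(n^{1/2})$ real particles are born off the front during a period or the unit of time before it.

Suppose that $N_t\ge16n/D$ at the start of a period. Sort these members by $L$ and group them into disjoint consecutive pairs. Their values of $R$ decrease in this order, so the distances $\|f(x)-f(x')\|_1$ within the pairs sum to at most $2n$. At least $N_t/4$ pairs thus have distance at most $D$.

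Given the past, these pairs evolve independently in the free process. With overwhelming probability, the event in Lemma~\ref{lem:pair} occurs for at least $c_0N_t/8$ of them. Consider such a pair in which both particles have age at least one at time $t$. By \eqref{eq:growth}, case~(a) is impossible unless one particle has been removed. In case~(c), one particle has also been removed. In case~(b), one has been removed or is on the front. It follows that
\[
N_{t+2D^2}\le(1-c_0/8)N_t+O(n^{1/2})\le N_t .
\]
Within any period the count rises by at most $O(n^{1/2})$. Induction gives $N_t\le16n/D+O(n^{1/2})$ at all times.
\end{proof}

\section{Discovery Times}\label{sec:discovery}

On the front, the function $W$ from \eqref{eq:W} equals $\theta(|x-y|)$. We now show that it gives the discovery times.

\begin{theorem}\label{thm:discovery}
For fixed $c>0$,
\[
\max_{0\le i\le n}\left|\frac{S_i}{n}-\theta\Bigl(\frac{|2i-n|}{n}\Bigr)\right|\longrightarrow0
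\quad\text{in probability}.
\]
\end{theorem}

The function $W$ is symmetric and Lipschitz on $[0,1]^2$. Its derivative in $y$ is $e^{cx}\sinh(cy)/(2c)$ for $y<x$, and $e^{cy}\cosh(cx)/(2c)$ for $y>x$. Therefore
\begin{equation}\label{eq:Wbounds}
\frac y2\le\partial_yW(x,y)\le\frac{e^{c(x+y)}}{2c},
\qquad
W(x,y)-W(x,y-\delta)\ge\frac{\delta^2}{4}\quad(0\le\delta\le y).
\end{equation}

\subsection{Lower Bound}

For a line, define the potential
\[
\Phi(t)=nW\bigl(\Lh(t)/n,\ \Rh(t)/n\bigr).
\]

\begin{lemma}\label{lem:potential}
With overwhelming probability, every line has the following properties.
\begin{enumerate}
\item[(a)] At all times, $\Phi(t)\le t+O(n^{0.96})$.
\item[(b)] If the line is off the front throughout an interval of length $n^{3/4}$, then it follows a single particle on some subinterval of length $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on the events of Lemmas~\ref{lem:gains}, \ref{lem:particle}, and~\ref{lem:trades} and of \eqref{eq:steps}. Put $h=\lceil n^{1/10}\rceil$, and consider a period $[t,t+h]$ with $t$ an integer.

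A proper left trade taken by the line during $(t,t+h-1]$ is \emph{costly} if it is not quick and lands below $\Rh(t)-n^{3/4}$. Costly right trades are defined symmetrically.

\proofstep{A period with a costly trade.}
Suppose that it is a left trade. By \eqref{eq:growth} and \eqref{eq:slow},
\[
\Lh(t+h)\le\Lh(t)+O(\ell^2h),\qquad
\Rh(t+h)\le\Rh(t)-\tfrac12n^{3/4}.
\]
Then \eqref{eq:Wbounds} gives
\begin{equation}\label{eq:costly}
\Phi(t+h)\le\Phi(t)-\tfrac1{16}n^{1/2}+O(\ell^2h).
\end{equation}

\proofstep{A period without a costly trade.}
Every proper left trade on the line during $(t,t+h-1]$ is quick or lands between $\Rh(t)-n^{3/4}$ and $\Rh(t)+O(\ell^2h)$. Lemma~\ref{lem:trades} bounds their number by $O(\ell)$, and the same holds for right trades.

Cut $[t,t+h-1]$ at these trades and at the times when the line reaches the front by a move. There are $O(\ell)$ pieces. On each piece, the line either follows one particle off the front or stays on the front and changes only by steps. By \eqref{eq:growth}, the potential increases by $O(\ell^3)$ across a cut and the following $\ell+1$ time units. It increases by $O(\ell^2)$ in the final unit of the period. Let $u\le h$ be the length of what remains of a piece.

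Off the front, $(\Lh,\Rh)=(L,R)$ on this remainder. By Lemma~\ref{lem:particle}, both coordinates increase by $uv+O(\ell\sqrt h)$, where $v$ is evaluated at its start. Thus $ne^{c(L+R)/n}$ increases by $4c^2u+O(\ell\sqrt h)$, while $|L-R|$ changes by $O(\ell\sqrt h)$. The potential increases by $u+O(\ell\sqrt h)$.

On the front, all steps of the piece have the same direction, because a step back would be rejected. By \eqref{eq:steps}, at most $2\lambda u+O(\ell)$ steps occur in the remainder. One of $\Lh,\Rh$ increases by this amount and the other does not increase. Also $\Lh+\Rh\le n+O(h)$. By \eqref{eq:Wbounds}, the potential increases by at most
\[
\bigl(2\lambda u+O(\ell)\bigr)\frac{e^c}{2c}\bigl(1+O(h/n)\bigr)=u+O(\ell).
\]
Adding the pieces gives
\begin{equation}\label{eq:ordinary}
\Phi(t+h)\le\Phi(t)+h+O(\ell^2\sqrt h).
\end{equation}

\proofstep{Summing over periods.}
By \eqref{eq:costly}, the bound \eqref{eq:ordinary} holds in every period. The initial string is uniform, so $\Phi(0)=O(\ell)$ with overwhelming probability. Sum over $O(n/h)$ periods and use \eqref{eq:growth} for the last incomplete one. The total error is $O(\ell^2n^{0.95})$, proving~(a).

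An interval of length $n^{3/4}$ contains more than $n^{0.6}$ consecutive periods. Since $0\le\Phi=O(n)$, they cannot all satisfy \eqref{eq:costly}. One of them therefore has no costly trade. If the line is off the front, one of the $O(\ell)$ pieces of this period follows a single particle for time $\Omega(h/\ell)$, which exceeds $\ell$. This proves~(b).
\end{proof}

Applying part~(a) to the line that ends at $1^i0^{n-i}$ gives, uniformly in $i$,
\begin{equation}\label{eq:lower}
S_i\ge n\theta(|2i-n|/n)-O(n^{0.96}).
\end{equation}
The inequality is immediate if $S_i>H$.

\subsection{The Longest Prefix}

Let $M_t=\max_{x\in P_t}L(x)$, and call the member attaining it the \emph{leader}. No string evaluated by time $t$ has more than $M_t$ leading ones. Put
\[
g(z)=W(z,0)=\frac{e^{cz}-1}{2c^2}.
\]

\begin{lemma}\label{lem:leader}
Fix $z\in(0,1)$ and let $t_0=ng(z)$. If $x$ is the leader at time $t_0$, then $f(x)/n\to(z,0)$ in probability.
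\end{lemma}

\begin{proof}
Lemma~\ref{lem:potential} gives $M_{t_0}\le zn+o(n)$. Fix $0<\varepsilon<(1-z)^2/20$ and define
\[
\zeta=\inf\{t:ng(M_t/n)\le t-\varepsilon n\}.
\]
We show that $\zeta>t_0$ with probability tending to one.

Each bit of each string is a copy of a uniform variable, created initially or by a refresh. Run the GSEMO while revealing all mutation times, parents, and sets of refreshed positions. When a string is evaluated, reveal only its variables at positions $q\le L+1$ and $q\ge n-R$. This determines every decision of the algorithm. Given the revealed history, the other variables are independent and uniform. Call time $t$ \emph{clean} if the leader's variables at positions $M_t+2,\ldots,M_t+\ell$ are unrevealed.

\proofstep{Clean times.}
We claim that, with overwhelming probability, every $t$ with $n^{3/4}\le t<\min\{\zeta,t_0\}$ is clean. Consider the line of the leader at time $t$, and put $I=[t-n^{3/4},t]$. For $s\in I$, inequality \eqref{eq:growth} gives $\Lh(s)\ge M_t-o(n)$. By \eqref{eq:Wbounds} and Lemma~\ref{lem:potential}(a),
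\begin{equation}\label{eq:shortsuffix}
\frac{\Rh(s)^2}{4n}\le\Phi(s)-ng(\Lh(s)/n)\le\varepsilon n+o(n).
\end{equation}
Hence $\Rh(s)\le(1-z)n/2$ on $I$.

Let $M_t+2\le q\le M_t+\ell$. Position $q$ is then free on this line throughout $I$. Lemmas~\ref{lem:potential}(b) and~\ref{lem:particle}(a) show that the line refreshes $q$ during $I$. The leader's variable at $q$ was therefore created on the line at some time $s\in I$.

Every evaluated string carrying this variable is $x_s$ or descends from it. By Lemma~\ref{lem:gains} and \eqref{eq:growth}, each such string evaluated by time $t$ has
\[
R\le\Rh(s)+O(\ell^2n^{3/4})<n-q .
\]
It also has $L+1\le M_t+1<q$. The variable is thus unrevealed, as claimed.

\proofstep{Progress.}
The leader flips its first zero and none of its leading ones at rate
\[
np(1-p)^{M_t}=(1+O(1/n))\,ce^{-cM_t/n}.
\]
Such an offspring is always accepted. At a clean time, its gain $G$ in $L$ satisfies $\Prb\{G\ge k\}=2^{1-k}$ for $1\le k\le\ell$. By convexity, $ng(M_t/n)$ increases by at least
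\[
\min\{G,\ell\}\,g'(M_t/n)=\min\{G,\ell\}\,\frac{e^{cM_t/n}}{2c}.
\]
The sum of these lower bounds over clean times has drift $1-o(1)$ whenever the time is clean. Its martingale part has variance $O(n)$ at time $t_0$. Doob's inequality and the claim give
\[
ng(M_t/n)\ge t-o(n)\qquad\text{for all }t\le\min\{\zeta,t_0\},
\]
with probability tending to one. On this event $\zeta>t_0$ and $M_{t_0}=zn+o(n)$. The calculation in \eqref{eq:shortsuffix}, applied at $t_0$ with this value of $M_{t_0}$, shows that the leader has $o(n)$ trailing zeros.
\end{proof}

\subsection{Upper Bound}

A \emph{track} $(y_t)$ starts at a member of the population and follows that particle. When the particle is removed, the track switches to the particle that removed it. It stops on reaching the front, or at time $H$. Both objectives are nondecreasing along a track. The next lemma shows that the switches do not slow it down to first order.

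\begin{lemma}\label{lem:track}
With overwhelming probability, for every track and all times $s\le t$ in its domain,
\[
L(y_t)-L(y_s)\ge\int_s^t v(y_u)\,du-O(n^{0.98}).
\]
\end{lemma}

\begin{proof}
Divide time into periods of length $h=\lceil n^{0.85}\rceil$, and put $B=n^{0.9}$. Discard the at most two periods containing $s$ or $t$. Also discard those in which $L+R$ increases by more than $B$ along the track. There are at most $n/B$ of the latter. The discarded time is $O(n^{0.95})$, and $v\le2c$.

Consider a remaining period within $[s,t]$, and let $R_0$ be the value of $R$ on the track at its start. By Theorem~\ref{thm:population}, the track visits $O(n^{0.8})$ particles that were already present at that time.

Any other visited particle is born during the period by a proper trade. Suppose that this is a left trade landing at $j$. The particle has $R_0\le R\le R_0+B$ when visited, so $j\le R_0+B$. Unless the trade is quick, \eqref{eq:slow} gives $j\ge R_0-O(\ell^2h)\ge R_0-B$. Lemma~\ref{lem:trades} bounds the number of these particles by $O(n^{0.77})$. Right trades are treated in the same way.

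The period thus splits into $K=O(n^{0.8})$ intervals, each following one particle. Write $h_1,\ldots,h_K$ for their lengths. Ignore the first $\ell$ time units of each and apply Lemma~\ref{lem:particle}(b) to the rest. By Cauchy--Schwarz, the total error is
\[
O\Bigl(\ell\sum_{k=1}^K\sqrt{h_k+1}\Bigr)
=O\bigl(\ell\sqrt{K(h+K)}\bigr)=O(\ell n^{0.825}).
\]
Summing over $O(n^{0.15})$ periods proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discovery}]
The lower bound is \eqref{eq:lower}. For the upper bound, fix $z\in(0,1)$ and start a track at the leader at time $t_0=ng(z)$. Let $t_1$ be the time at which it stops. All estimates below hold with probability tending to one.

\proofstep{Arrival time.}
Put
\[
\sigma(t)=\frac{L(y_t)+R(y_t)}n,\qquad A(t)=\frac1n\int_{t_0}^tv(y_u)\,du,
\]
and define $a,b$ by
\[
f(y_{t_1})/n=\bigl(z+A(t_1)+a,\ A(t_1)+b\bigr).
\]
Lemmas~\ref{lem:leader} and~\ref{lem:track} give $\sigma(t_0)=z+o(1)$ and $a,b\ge-o(1)$. Set
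\[
U(t)=\sup_{t_0\le s\le t}\bigl(\sigma(s)-\sigma(t_0)-2A(s)\bigr),\qquad
\bar\sigma=\sigma(t_0)+2A+U .
\]
Then $\bar\sigma$ is nondecreasing and $\bar\sigma\ge\sigma$. Lemma~\ref{lem:track}, applied on $[s,t_1]$, gives $U(t_1)=a+b+o(1)$ and $\bar\sigma(t_1)=\sigma(t_1)+o(1)$.

The increase of $A$ raises $e^{c\bar\sigma}$ at rate $2ce^{c\bar\sigma}A'\ge4c^2/n$. The increase of $U$ contributes at least $ce^{c\sigma(t_0)}U(t_1)$. Since $4c^2t_0/n=2e^{cz}-2$, we obtain
\begin{equation}\label{eq:arrival}
e^{c\sigma(t_1)}+e^{cz}-2\ge\frac{4c^2t_1}{n}+ce^{cz}(a+b)-o(1).
\end{equation}
As $\sigma\le1$, this implies $t_1\le n\theta(z)+o(n)<H$. The track therefore ends on the front.

\proofstep{Arrival position.}
Lemma~\ref{lem:potential}(a), applied to the line ending at $y_{t_1}$, gives
\[
e^{c\sigma(t_1)}+e^{c(z+a-b)}-2\le\frac{4c^2t_1}{n}+o(1).
\]
Subtracting \eqref{eq:arrival} and dividing by $e^{cz}$ yields
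\[
\bigl(e^{c(a-b)}-1-c(a-b)\bigr)+2ca\le o(1).
\]
The function $e^w-1-w$ is convex and vanishes only at its minimum $w=0$. Since $a\ge-o(1)$, it follows that $a-b=o(1)$. Thus some index $i=(1+z)n/2+o(n)$ has $S_i\le n\theta(z)+o(n)$. By symmetry, so does some index $i=(1-z)n/2+o(n)$.

\proofstep{Filling the gaps.}
Fix an integer $m\ge2$ and apply this conclusion to $z=1/m,\ldots,(m-1)/m$. Every index is within distance $n/m+o(n)$ of one of the resulting indices. The inequalities $S_{i\pm1}\le S_i+E_i^\pm$ and \eqref{eq:steps}, together with the Lipschitz continuity of $\theta$, give
\[
S_i\le n\theta(|2i-n|/n)+O(n/m)+o(n)
\]
for all $i$. Letting $m\to\infty$ finishes the proof.
\end{proof}

\section{Runtime}\label{sec:runtime}

\subsection{Counting Evaluations}

\begin{proof}[Proof of Theorem~\ref{thm:runtime}]
Let $S(z)$ be the first time at which at least $z(n+1)$ strings on the front are present. Theorem~\ref{thm:discovery} gives $S(z)/n\to\theta(z)$ in probability. In particular, $S(z)<H$ with probability tending to one.

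Iterations occur at rate $n|P_t|\le n(n+1)$. Their compensated count is a martingale with variance $O(n^3)$ at time $H$. Doob's inequality and Theorems~\ref{thm:population} and~\ref{thm:discovery} therefore give, with probability tending to one,
\begin{align*}
T(z)&=n\int_0^{S(z)}|P_t|\,dt+o(n^3)\\
&=n\sum_{i=0}^n\bigl(S(z)-S_i\bigr)_++o(n^3)\\
&=n^3\int_0^z\bigl(\theta(z)-\theta(u)\bigr)\,du+o(n^3).
\end{align*}
The integral equals $((cz-1)e^{cz}+1)/(4c^3)$.

It remains to check uniform integrability. Before the front is reached, a suitable one-bit flip increases $\max_{x\in P}(L(x)+R(x))$. Afterward, until the run ends, a suitable step adds a new point of the front. In either case the probability in each iteration is at least $p(1-p)^{n-1}/(n+1)=\Omega(n^{-2})$. At most $2n$ such successes are needed. Hence $T$ is dominated by a sum of $2n$ independent geometric variables of mean $O(n^2)$. Thus $T(z)/n^3$ is bounded in $L^2$, and the convergence holds in $L^1$.
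\end{proof}

\subsection{Optimal Mutation Rate}

\begin{corollary}\label{cor:rate}
Among mutation rates $c/n$ with fixed $c>0$, the leading constant of $\E[T]$ has a unique minimizer. It is the positive solution $c^\star\approx1.361$ of
\[
e^c(c^2-3c+3)=3,
\]
and the minimum is approximately $0.2388$.
\end{corollary}

\begin{proof}
The constant has the expansion
\[
\frac{(c-1)e^c+1}{4c^3}=\frac1{8c}+\frac14\sum_{k\ge3}\frac{k-1}{k!}\,c^{k-3}.
\]
It is strictly convex on $(0,\infty)$ and tends to infinity at both ends. Its derivative vanishes exactly when $c^2e^c=3((c-1)e^c+1)$, which is the displayed equation.
\end{proof}

\section{Discussion}\label{sec:discussion}

The two parts of the population have different roles in the runtime. The strings on the front receive almost all evaluations, while the strings below it determine when new parts of the front appear. In continuous time, the run ends at about $n(e^c-1)/(2c^2)$. This is also the time that one string mutating at rate $n$ needs to solve LeadingOnes. To first order, the additional cost of the second objective is the cost of mutating the optimal strings already found.

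The bound $O(n^{4/5})$ on the population below the front suffices for the leading constant, and we have not optimized it. The true order of this population and the order of the fluctuations of $T$ remain open.

Our proof uses the rule that an offspring replaces a parent with the same objective value. This rule refreshes the free bits at a constant rate. The variant that discards such offspring retains the effects of earlier trades for much longer, and our theorems do not cover it. Versions of LOTZ with more objectives~\cite{WD24} also need a new argument, because a value of one objective no longer identifies a member of the population, as it does in Lemma~\ref{lem:trades}.

\begin{thebibliography}{DKO25}

\bibitem[BDN10]{BDN10}
S.~B\"ottcher, B.~Doerr, and F.~Neumann.
Optimal fixed and adaptive mutation rates for the LeadingOnes problem.
In \emph{Parallel Problem Solving from Nature}, 2010.

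\bibitem[DJW02]{DJW02}
S.~Droste, T.~Jansen, and I.~Wegener.
On the analysis of the $(1+1)$ evolutionary algorithm.
\emph{Theoretical Computer Science}, 276:51--81, 2002.

\bibitem[DKO25]{DKO25}
B.~Doerr, M.~S.~Krejca, and A.~Opris.
Tight runtime guarantees from understanding the population dynamics of the GSEMO multi-objective evolutionary algorithm.
arXiv:2505.01266, 2025.

\bibitem[DKV13]{DKV13}
B.~Doerr, B.~Kodric, and M.~Voigt.
Lower bounds for the runtime of a global multi-objective evolutionary algorithm.
In \emph{IEEE Congress on Evolutionary Computation}, 2013.

\bibitem[DZ21]{DZ21}
B.~Doerr and W.~Zheng.
Theoretical analyses of multi-objective evolutionary algorithms on multi-modal objectives.
In \emph{AAAI Conference on Artificial Intelligence}, 2021.

\bibitem[Gie03]{Gie03}
O.~Giel.
Expected runtimes of a simple multi-objective evolutionary algorithm.
In \emph{IEEE Congress on Evolutionary Computation}, 2003.

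\bibitem[HR17]{HR17}
S.~C.~Harris and M.~I.~Roberts.
The many-to-few lemma and multiple spines.
\emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 53:226--242, 2017.

\bibitem[Lad05]{Lad05}
V.~Ladret.
Asymptotic hitting time for a simple evolutionary model of protein folding.
\emph{Journal of Applied Probability}, 42:39--51, 2005.

\bibitem[LB26]{LB26}
\emph{A tight runtime lower bound for the GSEMO on LOTZ}.
Preprint, arXiv:2612.50047.

\bibitem[LTZ04]{LTZ04}
M.~Laumanns, L.~Thiele, and E.~Zitzler.
Running time analysis of multiobjective evolutionary algorithms on pseudo-Boolean functions.
\emph{IEEE Transactions on Evolutionary Computation}, 8:170--182, 2004.

\bibitem[WD24]{WD24}
S.~Wietheger and B.~Doerr.
Near-tight runtime guarantees for many-objective evolutionary algorithms.
arXiv:2404.12746, 2024.

\end{thebibliography}

\appendix

\section{Mutation Estimates}\label{app:mutation}

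\begin{proof}[Proof of Lemma~\ref{lem:gains}]
We show that every sufficiently long block beyond the recent prefixes of a line contains many zeros.

\proofstep{Reduction to one trajectory.}
Let $(Y_s)$ be the Markov chain that draws masks at rate $n$ and accepts every move and every trade. Let $b(x)\le2c$ be the rate of trades from $x$. Start the free process and $Y$ from the same string. The many-to-one formula (see~\cite{HR17}) states that the expected number of ancestral paths of duration $3$ in a set $\mathcal A$ is
\begin{equation}\label{eq:many}
\E\Bigl[e^{\int_0^3b(Y_s)\,ds}\,\mathbf 1\{Y\in\mathcal A\}\Bigr]\le e^{6c}\,\Prb\{Y\in\mathcal A\}.
\end{equation}
Indeed, the two path densities have the same jump rates. An ancestral path can also stay with the parent at a trade, which removes $b$ from its holding rate.

\proofstep{Zeros in a block.}
Put $m=\lceil\ell^2/\tau\rceil$, and fix $i$ such that the block $Q=\{i+2,\ldots,i+m+1\}$ lies within the string. Call $q\in Q$ \emph{good} in either of two cases:
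\begin{itemize}
\item its initial bit is zero, and no mask during $[0,3]$ contains it;
\item its initial bit is one, exactly one mask during $[0,3]$ contains it, and this mask equals $\{q\}$ and arrives before time $\tau/3$.
\end{itemize}
Suppose that $L(Y_s)\le i$ on $[0,\tau/3]$. The mask in the second case is then a move. Hence every good position is zero throughout $[\tau/3,3]$.

With overwhelming probability there are at most $4n$ masks during $[0,3]$. Given their number, positions avoid all masks independently, each with probability $\Omega(1)$. In particular, with overwhelming probability, $\Omega(m)$ positions of $Q$ avoid all masks of size at least two.

Condition on the masks of size at least two. The singleton masks form independent Poisson processes of rate $\Theta(1)$. Each of these $\Omega(m)$ positions is therefore good independently with probability $\Omega(\tau)$. With overwhelming probability there are $\Omega(\ell^2)$ good positions, which is more than $\ell$.

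\proofstep{All lines.}
Apply \eqref{eq:many} to the members present at every time $w$ that is a multiple of $\tau/3$, and take a union bound over $w$, the members, and $i$. For $t\ge\tau$, choose $w$ with $[w,w+\tau/3]\subset[t-\tau,t)$. Let $i$ be the supremum in the statement. If $Q$ does not fit within the string, the bound is trivial. Otherwise $x_s$ and $x_{s-}$ have more than $\ell$ zeros in $Q$ for all $s\in[t,t+1]$. A mask of size at most $\ell$ leaves one of these zeros in place. Thus the line and its offspring have $L\le i+m$.

For $t<\tau$, use the first $m$ positions of the uniform initial string. With overwhelming probability, $\Omega(m)$ of them are zeros that avoid all masks during $[0,3]$. The same argument applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:particle}]
Mutations refreshing only $q$ arrive at rate $2pn(1-2p)^{n-1}=\Omega(1)$. A union bound over positions and consecutive intervals of length $\ell/2$ proves~(a).

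For~(b), reveal the time of each mutation, its set of refreshed positions, and its new bits at protected positions. This determines whether it is a move. If it is, also reveal the offspring up to its first zero and from its last one onward.

Both objectives are nondecreasing, so a currently free position has always been free, and no bit created there has been revealed. By~(a), every position that is free at age $\ell$ has been refreshed in a move. From then on, the free bits are independent and uniform given the revealed history.

While $n-L-R\ge\ell$, each objective consequently jumps at rate
\[
np(1-p)^{L+R}=\tfrac12v(X_s)+O(1/n).
\]
The law of its jump is within total variation distance $O(2^{-\ell})$ of the geometric law $\Prb\{G=k\}=2^{-k}$, $k\ge1$, which has mean two. With overwhelming probability, all these jumps can be coupled to exact geometric variables.

The jump rate is bounded and $G$ has a finite exponential moment. The exponential martingale inequality therefore shows that the compensated sum over an interval of length $h$ exceeds $\ell\sqrt{h+1}$ in absolute value with probability $e^{-\Omega(\ell)}$. Take a union bound over integer endpoints and use monotonicity for the others.

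Once $n-L-R<\ell$, the sum $L+R$ increases at rate $\Omega(1)$ until it equals $n$. With overwhelming probability this takes time $O(\ell)$. This last interval contributes $O(\ell)$ to both sides of~(b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Reveal both particles through time $\ell$ as in the preceding proof. If~(a) occurs, there is nothing to prove. Otherwise their objective values differ by at most $2D$ in each coordinate. Outside an event of negligible probability, their free bits are conditionally independent and uniform.

Consider the next $D^2$ time units, stopping if either particle has $n-L-R<\ell$. With overwhelming probability each particle travels a distance $O(D^2)$. The four jump rates thus stay within $O(D^2/n)$ of a common value of order one. Simultaneous jumps of the two objectives of a particle occur at rate $O(1/n)$.

Since $D^4/n\to0$, we can couple the four increments, up to the stopping time and with probability $1-o(1)$, to four independent copies of a compound Poisson process with geometric jumps. By the central limit theorem, there is a probability bounded away from zero that both copies assigned to the first particle exceed their counterparts by more than $2D$ after time $D^2$.

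Suppose that this event occurs and the coupling succeeds. If we have not stopped, then~(c) holds. If we have stopped, one particle reaches the front within a further time $O(\ell)$ with overwhelming probability, and~(b) holds.
\end{proof}

\end{document}
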